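\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\newtheorem{ques}{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\TL}{\mathscr{TL}^*}

\begin{document}

\title{Skein reduction of links in irreducible 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every closed, oriented, irreducible 3-manifold one can choose a single link from each homotopy class so that all links reduce to the chosen ones by finitely many HOMFLY skein moves. This answers a question of Kalfagianni, and it includes the manifolds that contain essential tori.
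\end{abstract}

\maketitle

\section{Introduction}

The HOMFLY polynomial \cite{FHLMOY,PT} of a link in $S^3$ is computed by the skein relation
\begin{equation}\label{eq:skein}
v^{-1}J(L_+)-vJ(L_-)=zJ(L_0).
\end{equation}
The computation ends because resolving a crossing of a planar diagram lowers the number of crossings. In another 3-manifold $M$, crossing changes still take any link to a chosen representative of its homotopy class. But the resolutions lie in other homotopy classes, and there is no evident reason for the process to stop.

Kalfagianni and Lin \cite{KL} worked around this difficulty with finite type invariants. For a class of rational homology spheres they constructed solutions of (\ref{eq:skein}) with values in formal power series. To decide whether these series can be made polynomial, Kalfagianni asked the following (see \cite[Question 1]{C}). Here $\TL$ denotes a collection of \emph{trivial links}: one from each homotopy class of links with no nullhomotopic component.

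\begin{ques}\label{q}
Can $\TL$ be chosen so that finitely many skein moves reduce any link in $M$ to split unions of trivial links and unlinks?
\end{ques}

The question concerns rational homology spheres that are atoroidal, or Seifert fibered over an orientable base. Cornwell \cite{C} answered it for lens spaces by means of toroidal grid diagrams, and Gabrov\v sek and Mroczkowski \cite{GM} found a basis of the skein module of $L(p,1)$. Bases indexed by homotopy classes were known earlier for the solid torus \cite{HK,T} and for thickened surfaces \cite{P}. All of these arguments use diagrams adapted to the manifold. For general $M$, Kaiser \cite{K} has described skein relations in terms of string topology.

We answer Question \ref{q} for all the manifolds for which it was asked, and we remove the hypotheses on homology and on tori.

\begin{thm}\label{main}
Let $M$ be a compact, connected, oriented, irreducible 3-manifold whose boundary is empty or consists of incompressible tori. There is a choice of $\TL$ such that every link in $M$ can be reduced, by finitely many skein moves, to split unions of elements of $\TL$ and unlinks.
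\end{thm}

Let $U$ denote the unknot. Reading off the coefficients of a reduction gives the following.

\begin{cor}\label{cor}
The HOMFLYPT skein module of $M$ is generated over $\Z[v^{\pm1},z^{\pm1}]$ by $\TL\cup\{U\}$. Thus a link invariant that satisfies (\ref{eq:skein}), such as a Kalfagianni--Lin series, is determined by its values on these links. If those values are Laurent polynomials, then all of its values are.
\end{cor}

Like Cornwell, we use a complexity that drops under resolution. Ours is length, as in curve shortening on surfaces \cite{HS}. We show that a shortest counterexample would be a closed braid around a union of closed geodesics. Three difficulties arise beyond the negatively curved case. First, some graph manifolds have no metric of nonpositive curvature \cite{L}, so we use a metric that is discontinuous along tori. Second, geodesics come in families, along which the counterexample has to be transported. Third, in spherical, Nil and $\widetilde{SL}_2$ manifolds some covers of a geodesic minimize length while others do not. We treat the last two by reducing closed braids in a rotating frame.

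\begin{rem}
We do not claim that values can be prescribed freely on $\TL$. Tori can impose relations, as Example \ref{ex:torus} shows. We also leave Question \ref{q} open for reducible manifolds.
\end{rem}

In Section \ref{sec:prelim} we fix terminology and choose the metric. In Section \ref{sec:hty} we describe the geodesics in each homotopy class and develop the skein theory of closed braids. In Section \ref{sec:main} we define the trivial links and prove Theorem \ref{main}. Section \ref{sec:ex} contains examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Skein moves}
Links are oriented, and the empty link is counted in $\TL$. Given $\TL$, the \emph{good} links form the smallest set of isotopy classes that contains $\TL$, is closed under adding a split unknot, and contains both of $L_\pm$ whenever it contains $L_0$ and one of them. The other links are \emph{bad}. Theorem \ref{main} says that every link is good. Two links have the same \emph{status} if both are good or both are bad. So a crossing change preserves status whenever its resolution $L_0$ is good.

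\subsection{The metric}\label{sec:metric}
We use the geometrization theorem and standard facts on the eight geometries and the JSJ decomposition; see \cite{AFW,S}. There are three cases. In each we specify a surface $F\subset M$ and a metric on the \emph{pieces} obtained by cutting $M$ along $F$.

\smallskip
{\bf Case A: $M$ is spherical.} Take $F=\emptyset$ and the round metric.

\smallskip
{\bf Case B: $M$ is a closed Nil or $\widetilde{SL}_2$ manifold.} Take $F=\emptyset$. The universal cover is a line bundle over $Y=\R^2$ or $\HH^2$, with metric $g_Y+\alpha^2$. Here $d\alpha$ is $b$ times the area form, for some $b>0$. Let $h$ be the length of a regular fiber. We rescale $\alpha$ so that $bh\notin\pi\Q$.

\smallskip
{\bf Case C: all other $M$.} If $M$ is a Sol manifold, let $F$ be a torus that cuts it into $T^2\times I$ or into two twisted $I$-bundles over the Klein bottle. Give each piece the flat, locally product metric determined by the Sol metric on its middle surface.

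Otherwise let $F$ be the union of $\partial M$ and the JSJ tori. If $F$ is empty, use the geometric metric, which is nonpositively curved. If not, each piece has one of three types.
\begin{itemize}
\item On a hyperbolic piece, replace the warping function $e^{-t}$ of each cusp by a convex function that is eventually constant, and truncate (compare \cite{L}).
\item A Seifert piece whose base has negative Euler characteristic has an $\HH^2\times\R$ structure. Modify the cusps of the base in the same way, and scale the $\R$ factor by $\varepsilon$.
\item On an $I$-bundle over a torus or Klein bottle, take a flat, locally product metric scaled by $\delta$.
\end{itemize}

In Case C every piece is now nonpositively curved, with a flat product collar. We isotope the gluing maps to be affine. \emph{They need not be isometries.} The length of a curve is the sum of its lengths in the pieces. The lifts of the pieces to the universal cover are the vertices of a tree, dual to the lifted tori.

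\begin{lem}\label{lem:tree}
Suppose $\varepsilon\ll\delta\ll1$. Let $1\ne g\in\pi_1(M)$ and $\ell>0$. The lifted pieces that $g$ preserves, and in which its translation length is at most $\ell$, span a connected (possibly empty) subset of the tree.
\end{lem}

\begin{proof}
For a Sol manifold the tree is a line. If $g$ preserves more than one piece, its squared translation length in the $j$th is $\lambda^{2j}x^2+\lambda^{-2j}y^2$ for some constants $\lambda,x,y$. This is convex in $j$.

In the other cases, $g$ preserves at most one boundary plane of a non-flat piece, unless it is a power of the regular fiber of that piece. By minimality of the JSJ decomposition, two non-flat Seifert pieces that are adjacent, or are separated by one flat piece, have non-parallel fibers.

Suppose $g$ is the regular fiber of a non-flat piece $P$. Its translation length has order $\varepsilon$ in $P$, order $\delta$ in the flat neighbors of $P$, and order $1$ in all other pieces that it preserves. The last of these are leaves of the subtree it fixes. So the translation length increases away from $P$, and the same holds for powers of $g$.

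Any other $g$ preserves at most two adjacent pieces, or else a path $P,K,P'$ with $K$ flat. In the second situation fix a norm on the group of the torus. The larger of the lengths in $P$ and $P'$ is at least $c\|g\|$, with $c>0$ independent of $\varepsilon$. For small $\delta$ this exceeds the length in $K$.
\end{proof}

A \emph{closed geodesic} in $M$ is either a closed geodesic of one piece, or a closed curve that is geodesic in the pieces and crosses $F$ transversally according to \emph{Snell's law}. This law says that, for $u$ the unit tangent, the restriction of $\langle u,\cdot\rangle$ to $TF$ is the same on the two sides. It expresses that length is stationary, and it determines each outgoing direction from the incoming one.

\section{Homotopy of links}\label{sec:hty}

\subsection{Closed geodesics}
Let $\gamma$ be an oriented primitive closed geodesic, not contained in $F$, and let $\gamma^m$ be its $m$-fold cover. A framing identifies the normal bundle of $\gamma$ with $\C\times\R/\Z$. Let $s$ be rational with denominator $q$. A \emph{mode of slope $s$} is a normal field along $\gamma^q$ of the form $A(t)e^{2\pi ist}$, where $A:\R/\Z\to GL_2^+(\R)$ is nullhomotopic. A change of framing adds an integer to all slopes.

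We will attach to $\gamma$ a closed interval $I_\gamma$ of slopes, which may be a point or empty. Call $\gamma^m$
\begin{itemize}
\item \emph{stable} if no fraction $j/m$ lies in the interior of $I_\gamma$;
\item \emph{generic} if it is stable and every fraction $j/m$ in $I_\gamma$ is an integer;
\item \emph{rigid} if no fraction $j/m$ lies in $I_\gamma$.
\end{itemize}

\begin{prop}\label{prop:geo}
The intervals $I_\gamma$ can be chosen with the following properties.
\begin{enumerate}
\item[(a)] Let $s\in I_\gamma$ be rational with denominator $q$. Then $\gamma^q$ has a smooth variation $\gamma_\eta$, $\eta\ge0$, whose initial normal velocity is a mode of slope $s$. If $s$ is in the interior of $I_\gamma$, then $\gamma_\eta$ is shorter than $\gamma^q$ for small $\eta>0$. Otherwise $\gamma_\eta$ is a closed geodesic of the same length.
\item[(b)] A free homotopy class contains a stable geodesic if and only if it is nontrivial. A rigid geodesic is the only stable geodesic in its class. If $\gamma$ crosses $F$, then $I_\gamma=\emptyset$.
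\item[(c)] In a nontrivial class with no rigid geodesic, infinitely many of the shortest stable geodesics are generic. Any generic geodesic in the class can be joined to any one of these by a path of generic geodesics, along which the multiplicity $m$ and the interval $I_\gamma$ are constant. The path may translate a geodesic from one side of $F$ to the other. The length does not increase at such a moment, and is constant otherwise.
\item[(d)] Fix finitely many closed geodesics, none contained in $F$. The path in (c) can be chosen to be disjoint from them as it passes through $F$, and to coincide with one of them (ignoring orientation) only at finitely many times. At those times its velocity is a mode.
\end{enumerate}
\end{prop}

\begin{proof}
For a deck transformation $g$, let $Q(g)$ be the space of lifted stable geodesics that are closed up by $g$. We define $I_\gamma$, prove (a), and find $Q(g)$ in each case. Part (b) will be evident from the descriptions.

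\smallskip
{\bf Case A.} Lift $\gamma$ to $u\mapsto(e^{iu},0)\in S^3\subset\C^2$. The second variation of length along the normal field $(0,e^{i\omega u})$ has the sign of $\omega^2-1$. Let $I_\gamma$ be the interval of slopes corresponding to $|\omega|\le1$. The fields with $\omega=\pm1$ are velocities of the families of great circles $(\cos\eta\,e^{iu},\sin\eta\,e^{\pm iu})$. This proves (a).

If $\gamma^m$ has length $\ell$, then $g=\operatorname{diag}(e^{i\ell},e^{i\psi})$ with $|\psi|\le\pi$. The fields that close up along $\gamma^m$ have $\omega\ell\in\psi+2\pi\Z$. So $\gamma^m$ is stable exactly when $\ell\le|\psi|$. Hence $Q(g)$ is a point if $\ell<|\psi|$, is the sphere of fibers of a Hopf fibration if $\ell=|\psi|<\pi$, and is the space of all oriented great circles if $g=-1$.

\smallskip
{\bf Case B.} Along a geodesic, $\alpha(\gamma')$ is constant, and the projection to $Y$ has constant speed and constant geodesic curvature. Parametrize so that $\gamma(t+1)=g\gamma(t)$. Put $\kappa=0$ if $Y=\R^2$ and $\kappa=1$ if $Y=\HH^2$.

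Suppose first that $g$ translates $Y$ along an axis. Let $\rho$ be the signed distance from the axis, and let $B=\rho$ or $\sinh\rho$, respectively. There are coordinates in which
\[g_Y=d\rho^2+(1+\kappa B^2)du^2,\qquad\alpha=dz+bB\,du,\]
and $g$ adds $(u_0,z_0)$ to $(u,z)$. An invariant geodesic has $\rho$ constant, at a critical point of the energy $u_0^2(1+\kappa B^2)+(z_0+bu_0B)^2$. This function is strictly convex in $B$. So $Q(g)$ is the line of vertical translates of one geodesic. If $g$ acts on $Y$ as a glide reflection, it reverses $z$ and fixes exactly one point of $Q(g^2)$. In both situations let $I_\gamma$ consist of the slope of the field $\partial_z$.

Otherwise $g$ fixes a point $o\in Y$. An invariant geodesic then projects to a point or a circle. We may take this to be centered at $o$, because $o$ is arbitrary when $g$ acts trivially on $Y$. Use polar coordinates about $o$, with $S=\rho$ or $\sinh\rho$, and $W=\int_0^\rho S$. Then
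\[g_Y=d\rho^2+S^2d\phi^2,\qquad\alpha=dz+bW\,d\phi,\qquad S^2=2W+\kappa W^2,\]
and $g$ adds $(\phi_0,z_0)$ to $(\phi,z)$, where $\phi_0\in2\pi\Q$ and $z_0\in h\Q$. Up to vertical translation, the candidates for geodesics are the curves $(\rho,\vartheta t,z_0t)$ with $\vartheta\equiv\phi_0\pmod{2\pi}$. Their energy is
\[E=\vartheta^2(2W+\kappa W^2)+(z_0+b\vartheta W)^2.\]
For $\vartheta\ne0$ this is strictly convex in $W\ge0$, with derivative $2\vartheta(\vartheta+bz_0)$ at $W=0$. So for $g\ne1$ the invariant geodesics about $o$ are the fiber over $o$, and one \emph{helix}, with its vertical translates, for each $\vartheta\equiv\phi_0$ strictly between $0$ and $-bz_0$. For $g=1$ there are none.

For a fiber, let $I_\gamma$ correspond to the fields $e^{i\vartheta t}$ with $\vartheta$ between $0$ and $-bz_0$. At interior slopes, increasing $\rho$ lowers $E$. The endpoint $\vartheta=0$ moves the fiber to nearby fibers. The other endpoint is irrational, since $bh\notin\pi\Q$.

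For a helix, put $c=z_0+b\vartheta W$. The equation $dE/d\rho=0$ reads $c=-\vartheta S'/b$. Let $\nu>0$ satisfy $\nu\vartheta\in2\pi\Z$. Replace the projected circle by the curve of radius $\rho+\eta\cos\nu\phi$, and lift it with vertical speed proportional to horizontal speed. To second order in $\eta$, the total horizontal length and vertical displacement are
\[|\vartheta|\Big(S+\frac{\eta^2}4\big(S''+\nu^2/S\big)\Big)\qquad\text{and}\qquad c+\frac{\eta^2}4b\vartheta S'.\]
Since $S'^2-SS''=1$, the squared length changes to this order by $\frac12\eta^2\vartheta^2(\nu^2-1)$. In the framing $(\partial_\rho,\partial_z)$, after a vertical translation, the velocity of the variation is
\[\Big(\cos\nu\phi,\,-\frac K\nu\sin\nu\phi\Big),\qquad K=bS+\frac{S'^2}{bS}>0.\]
This is a mode whose slope is a fixed nonzero multiple of $\nu$. Let $I_\gamma$ correspond to $0\le\nu\le1$. The endpoint $\nu=0$ is realized by vertical translation. The endpoint $\nu=1$ occurs only if $g$ acts trivially on $Y$, and then it is realized by moving the center $o$. This proves (a).

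A helix is stable exactly when $|\vartheta|\le2\pi$, and this condition determines $\vartheta$ from $g$. The fiber is stable exactly when there is no helix. So $Q(g)$ is a point or a line if $g$ rotates $Y$, and it is $Y$ or a line bundle over $Y$ if $g\neq1$ acts trivially on $Y$.

\smallskip
{\bf Case C.} Suppose first that $\gamma$ lies in one piece. The axes of $g$ in a lifted piece are parallel and form a convex product $Q\times\R$ \cite[II.6.8]{BH}. We write $Q(g)$ for this factor, one piece at a time. If a lift of $\gamma$ lies in a flat strip of axes of some power of its deck transformation, let $I_\gamma$ consist of the slope of the parallel normal fields. Otherwise let $I_\gamma=\emptyset$. A power with trivial holonomy preserves the strip, which gives (a).

Now suppose that $\gamma$ crosses $F$, and set $I_\gamma=\emptyset$. The boundary planes of a lifted piece are totally geodesic, so each lifted arc of $\gamma$ joins two different planes. Therefore $g$ translates along a line in the tree, and this line determines the sequence of planes crossed. For any such $g$, consider the $g$-periodic sequences of points $x_j$ in these planes. The length $\sum d(x_j,x_{j+1})$ of a period is a convex function of the $x_j$, because the gluings are affine. It has a minimum by compactness of $M$, and its critical points are the closed geodesics in the class.

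If there were two minima, each summand would be affine along the segment between them. Let $y_j$ be the velocity of $x_j$ along that segment. By the second variation formula, the normal parts of $y_j$ and $y_{j+1}$ extend to a parallel field along the arc between them, and this field spans planes of zero curvature with the arc. Since the arcs are transverse to $F$, all $y_j$ are nonzero. This is impossible if an arc crosses a hyperbolic piece. In a non-flat Seifert piece it forces $y_j$ and $y_{j+1}$ to be tangent to the fibers, and in a flat piece it forces them to be parallel. This contradicts the fact on non-parallel fibers used in Lemma \ref{lem:tree}. In a Sol manifold it gives a nonzero fixed vector of an Anosov matrix, which is also impossible. So the geodesic is unique.

\smallskip
It remains to prove (c) and (d). In every case $Q(g)$ is a connected manifold, possibly with boundary. Its tangent vectors at a lift of $\gamma^m$ are sums of modes, and the slopes that occur are the fractions $j/m$ in $I_\gamma$. The deck transformation of $\gamma$ commutes with $g$, fixes this lift, and rotates modes of slope $s$ through $2\pi s$. So it acts trivially on $Q(g)$ exactly when $\gamma^m$ is generic.

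By the descriptions above, the non-generic points form a locally finite union of submanifolds of codimension at least two, unless $\dim Q(g)=1$. In that case they are fixed points of reflections in the centralizer of $g$. Either way the generic points are dense, and they form a connected set modulo the centralizer. Both $m$ and $I_\gamma$ are locally constant on this set. In Case C, if $g$ preserves two adjacent pieces, its axes fill the collars on both sides of their common plane. Now Lemma \ref{lem:tree} gives (c).

If $\dim Q(g)=1$, every nonzero velocity is a mode. If $\dim Q(g)\ge2$, the path can start and end along the variations in (a), and avoid any finite set in between. Finally, the given geodesics meet $F$ in finitely many points, which a parallel translate in $F$ avoids. This proves (d).
\end{proof}

\subsection{Skein theory of closed braids}
Fix $n\ge1$ and an irrational number $\theta$. Let $\lambda$ be a partition of $n$. A \emph{slope of $\lambda$} is a number $s$ with $|s-\theta|<\frac12$ such that $ms\in\Z$ for some part $m$ of $\lambda$. We order the slopes by their distance from $\theta$.

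For a slope $s$, define a closed braid $C_s\subset\C\times\R/\Z$ as follows. Take one curve $ce^{2\pi ist}$ for each part $m$ with $ms\in\Z$, using distinct constants $c>0$. Add the core circle if there are other parts. Call $s$ \emph{separating} if $C_s$ has more than one strand. This fails only when $\lambda=(n)$ and $s\in\Z$.

\begin{lem}\label{lem:braid}
There are closed $n$-braids $\beta_\lambda$, of cycle type $\lambda$, with the following properties.
\begin{enumerate}
\item[(i)] Every closed $n$-braid reduces to the $\beta_\lambda$ by finitely many skein moves among closed $n$-braids.
\item[(ii)] If $s$ is the first slope of $\lambda$, or its first separating slope, then $\beta_\lambda$ is isotopic to a satellite of $C_s$ with a nonempty closed braid around each component.
\end{enumerate}
\end{lem}

The averaging in the proof is a discrete relative of the gradient flow that He and Nie \cite{HN} use for conjugacy classes in Coxeter groups.

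\begin{proof}
Let $X\subset\C^n$ be the set of vectors with distinct coordinates. After multiplying by $e^{-2\pi i\theta t}$, a closed braid with permutation $w$ becomes a path in $X$ from some $x$ to $gx$, where $g=e^{-2\pi i\theta}w$. We take the path to be polygonal. For $a,b\in X$ put
\[d(a,b)=\frac1\pi\sum_{i<j}\angle(a_i-a_j,\,b_i-b_j),\]
with angles in $[0,\pi]$. This function satisfies the triangle inequality, is additive along segments in $X$, and is invariant under permutations and rotations. Let $\Theta$ be the sum of $d$ over the edges of the polygon.

Suppose $\Theta<R$. Replace consecutive edges $[a,b],[b,c]$ by $[a,c]$, by sliding $b$ toward $c$. This does not increase $\Theta$. For vertices in general position the slide causes finitely many crossing changes. At each of them one difference $x_i-x_j$ passes through $0$ and contributes $1$ to $\Theta$. The resolution interchanges $i$ and $j$ on the rest of the path and cuts off the corner. This removes that contribution and changes the others arbitrarily little, so the resolution has $\Theta<R-1$. By repeating the move we reach the closed braid $\beta(x)$ given by the single segment $[x,gx]$.

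Put $P=\frac12(1+g)$, which is invertible because $\theta$ is irrational. For the same reason, no ratio $((gx)_i-(gx)_j)/(x_i-x_j)$ is a negative constant. So for almost every $x$ all the segments $[P^Nx,gP^Nx]$ lie in $X$. Moving the base point of $\beta(x)$ to the midpoint $Px$ gives a polygon with two edges and the same $\Theta$. Straightening it gives $\beta(Px)$. So we can pass to $\beta(P^Nx)$, for any $N$, by crossing changes whose resolutions have $\Theta<R-1$.

The eigenspaces of $g$ are $E_s=\ker(w-e^{2\pi is})$, where $s$ runs over the slopes of the cycle type $\lambda$ of $w$. On $E_s$ the map $P$ is a scalar of modulus $\cos\pi(s-\theta)$, and these moduli strictly decrease in our order. Write $x^s$ for the component of $x$ in $E_s$. For $i<j$, let $s(i,j)$ be the first slope such that $x_i-x_j$ is not identically zero on $E_s$. Let $\Omega$ be the set of $x$ for which the $i$th and $j$th coordinates of $x^{s(i,j)}$ differ, for all $i<j$. It is the complement of finitely many complex hyperplanes, so it is dense and connected, and $P\Omega=\Omega$. Uniformly on compact subsets of $\Omega$,
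\[\frac{(gP^Nx)_i-(gP^Nx)_j}{(P^Nx)_i-(P^Nx)_j}\longrightarrow e^{2\pi\sqrt{-1}\,(s(i,j)-\theta)}\ne-1.\]
Hence for large $N$ the isotopy class of $\beta(P^Nx)$ is independent of $N$ and of $x\in\Omega$. It depends only on $\lambda$, and we call it $\beta_\lambda$. Since $\Theta\ge0$, part (i) follows by induction on $\lceil R\rceil$.

For (ii), any eigenspace before $E_s$ consists of constant vectors. So we may choose $x\in\Omega$ with no earlier component, and with $x^s$ equal to the vector of initial points of the curves in $C_s$, repeated according to the parts of $\lambda$. After rescaling, $P^Nx$ converges to $x^s$. Thus $\beta_\lambda$ can be isotoped into a thin neighborhood of $C_s$, with strands around every component.
\end{proof}

\section{The reduction theorem}\label{sec:main}

\subsection{Trivial links in $M$}
Let $G$ be a finite graph, embedded in $M$ cut along $F$, whose edges are geodesic segments. Each edge lies in $F$ or meets it only at endpoints. A vertex on $F$ is regarded as belonging to both sides.

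We build a regular neighborhood of $G$ from a cylinder $D^2\times I$ about each vertex $x$ and a tube about each edge, attached to the sides of the cylinders. The axis of the cylinder has a direction $v_x$, which we call vertical. We take $v_x$ in general position, except that it is tangent to $F$ when $x\in F$. In that case $F$ projects to a diameter of $D^2$. The tube of an edge in $F$ is pushed to a small depth in its own piece, with one depth for each direction of edge.

Only countably many closed geodesics cross $F$. So we can fix a constant direction on each torus of $F$ such that distinct half-branches of these geodesics at a point have distinct projections along it. For $x\in F$ we always take $v_x$ close enough to this direction that it orders the projected branches of closed geodesics in $G$ in the same way.

\begin{defn}
A link is \emph{carried} by $G$ if it lies in this neighborhood and meets each tube in a braid, whose strands may have either orientation. The number $n_e$ of strands along $e$ is the \emph{weight} of $e$, and $\sum n_e|e|$ is the \emph{weighted length}. In each cylinder the link has a diagram in $D^2$. Its \emph{crossings} are the crossings of these diagrams.

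A diagram is \emph{simple} if it consists of embedded arcs, each meeting every other arc, and the projection of $F$, at most once. An arc is \emph{straight} if its two edges form a geodesic, either within one piece or crossing $F$ transversally by Snell's law. A carried link is \emph{taut} if its diagrams are simple, all arcs are straight, and arcs that join the same two edges are disjoint.
\end{defn}

By shrinking the neighborhood, a carried link can be isotoped to have length arbitrarily close to its weighted length, with the same number of points on $F$.

A taut link follows finitely many distinct oriented primitive closed geodesics $\gamma$. The strands that follow $\gamma$ form a closed braid in its normal bundle. If no $\gamma$ is contained in $F$, we call this collection of geodesics and isotopy classes of closed braids a \emph{configuration}. Both orientations of a geodesic may occur.

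For each $\gamma$ and $n$, choose an irrational $\theta$ slightly larger than the midpoint of $I_\gamma$. We take it so close to the midpoint that, among fractions with denominator at most $n$, those in the interior of $I_\gamma$ are nearest to $\theta$ and the endpoints come next. We let $\theta$ depend only on $I_\gamma$ and $n$, compatibly with changes of framing. If $I_\gamma$ is empty, fix any irrational $\theta$ for $\gamma$. Lemma \ref{lem:braid} now gives closed braids $\beta_\lambda$ around $\gamma$.

\begin{defn}\label{def:trivial}
Given a finite multiset of nontrivial free homotopy classes, represent each by a generic geodesic that is shortest among the stable ones. Choose the non-rigid representatives to have distinct images. Around each primitive geodesic $\gamma$ that occurs, place $\beta_\lambda$, where $\lambda$ lists the multiplicities of the representatives that cover $\gamma$. Choose one taut link with this configuration. These are the \emph{trivial links}, and they form $\TL$.
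\end{defn}

By Proposition \ref{prop:geo}, there is exactly one trivial link in each homotopy class of links with no nullhomotopic component.

\subsection{A shortest bad link is taut}
Assume from now on that there is a bad link. Let $k$ be the least number of points in which a bad link meets $F$ transversally. Let $r$ be the infimum of the lengths of the bad links that meet $F$ in $k$ points. A carried link or configuration is \emph{critical} if it meets $F$ in $k$ points, counted with multiplicity, and has weighted length $r$.

\begin{lem}\label{lem:graph}
Some bad link is carried by a finite geodesic graph and is critical.
\end{lem}

We prove Lemma \ref{lem:graph} at the end of the section, after using it.

\begin{lem}\label{lem:taut}
\begin{enumerate}
\item[(i)] If $G$ carries a bad critical link, then it carries a bad critical taut link with the same weights and no more crossings.
\item[(ii)] Two critical taut links that coincide in the tubes have the same status.
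\end{enumerate}
\end{lem}

\begin{proof}
Among the bad critical links with these weights, choose one with the fewest crossings. Resolving a crossing gives a good link, so every change of crossings leaves the link bad. Make the diagrams descending. The closed curves in the cylinders are then split unknots, which we delete. The arcs lie in separate layers and are unknotted, so they can be isotoped to any simple diagram with the same pairing of endpoints. This increases neither the number of crossings nor the number of points on $F$. By minimality,
\begin{quote}
$(*)$\quad all simple diagrams with these pairings give bad links, whatever the heights of the arcs.
\end{quote}

Consider an arc that arrives at $x$ with unit tangent $u$ and leaves with unit tangent $u'$. Shrink the link close to $G$. Then raise this arc by $\eta v_x$ at $x$, tapering off along its two edges within a fixed chart. The projection is unchanged, so the link is still bad. Its length is arbitrarily close to
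\[r+\eta\big(\langle u,v_x\rangle-\langle u',v_x\rangle\big)+O(\eta^2),\]
where each inner product is taken in its own piece. Since $\eta$ may have either sign, the linear term vanishes. As $v_x$ is in general position, $u=u'$ if $x\notin F$. If $x\in F$, then $\langle u,\cdot\rangle$ and $\langle u',\cdot\rangle$ agree on $TF$.

At $x\in F$, an arc with both ends on one side therefore runs straight along $F$, or is reflected from $F$. Suppose there are reflected arcs on some side. Choose one whose ends bound an innermost interval of that half of $\partial D^2$. No arc has both ends in this interval. So cutting off its corner, at a fixed distance from $x$, gives a simple diagram. By $(*)$ this is a bad link shorter than $r$, a contradiction.

Hence every strand on an edge transverse to $F$ crosses $F$ when it reaches it. Suppose some arc crosses $F$ and has an edge in $F$ on one side. Push that torus into that side, just past the tubes of the edges in $F$. It now meets the link in fewer points, which contradicts the choice of $k$. So all arcs are straight. Finally, by $(*)$ we may place any crossings among arcs that join the same two edges next to a tube, and push them into it. This proves (i).

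In a taut link, two arcs along different geodesic branches cross exactly when their edges alternate around $\partial D^2$. So all taut links with given weights have the same number $N$ of crossings. By (i), a critical link with these weights and fewer than $N$ crossings is good. Thus crossing changes in a critical taut link preserve its status. The two links in (ii) become isotopic when their arcs are layered in the same order.
\end{proof}

\begin{lem}\label{lem:config}
All taut links with a given critical configuration have the same status.
\end{lem}

\begin{proof}
By Lemma \ref{lem:taut}(ii), we may put the arcs along each geodesic branch in a layer of their own, in a fixed order. Both links are then satellites of the same small perturbation of the unoriented geodesics. This does not depend on the choice of $v_x$ at a vertex off $F$. Indeed, if the branches there are made disjoint by small translations, their diagram is simple in every direction in general position.

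Around each geodesic, the two patterns have isotopic forward braids and isotopic backward braids. So they differ by isotopy and by crossing changes between oppositely oriented strands, which we perform in the tubes. After resolving such a crossing, some cross-section of a tube meets the link in $n_e-2$ points. Stretching this cross-section along the tube gives a link shorter than $r$. So the resolution is good.
\end{proof}

We may therefore speak of the status of a critical configuration. Next we let its geodesics move.

\begin{lem}\label{lem:move}
Let $\mathcal C$ be a critical configuration. Consider finitely many closed curves, each a smooth variation of a cover of a geodesic of $\mathcal C$, with parameter $\eta\ge0$. Assume that the curves crossing $F$ do not move, and that distinct sheets over the same unoriented geodesic have normal velocities that differ at every point. Place patterns around these curves so that the composite closed braids are those of $\mathcal C$. Then, for small $\eta>0$, the resulting satellites have the status of $\mathcal C$.
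\end{lem}

Here the curves are first made disjoint by a perturbation that is much smaller than $\eta$ and gives simple diagrams at the vertices on $F$.

\begin{proof}
At a vertex off $F$, choose $v_x$ outside the planes spanned by a branch and a difference of its velocities. In a small cylinder about the vertex, and for small $\eta$, sheets over one branch have disjoint projections. Sheets over different branches cross once. We may take the patterns to be flat ribbons in these cylinders. The satellite is then a taut link with configuration $\mathcal C$, and Lemma \ref{lem:config} applies.
\end{proof}

\subsection{Every link reduces to trivial links}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose there is a bad link. By Lemmas \ref{lem:graph} and \ref{lem:taut} there is a bad critical taut link. If one of its geodesics lies in $F$, replace it by a parallel geodesic at the depth of its tubes, chosen to miss the others. This preserves status, by Lemma \ref{lem:taut}(ii). So there is a bad critical configuration.

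Let $n(\gamma)$ be the number of strands around $\gamma$. Choose a bad critical configuration that minimizes $\sum_\gamma(n(\gamma)-1)$. Apply Lemma \ref{lem:braid}(i) around each geodesic in turn. At each step one of the outcomes is bad, so we may assume that every braid is some $\beta_\lambda$. Fix one $\gamma$, with its partition $\lambda$.

Suppose the first slope $s$ of $\lambda$ lies in the interior of $I_\gamma$. By Lemma \ref{lem:braid}(ii), $\beta_\lambda$ is a satellite of $C_s$. Realize each curve $ce^{2\pi ist}$ of $C_s$ by the curve $\gamma_{c\eta}$ of Proposition \ref{prop:geo}(a), and leave the core and all other geodesics in place. The resulting satellite is bad by Lemma \ref{lem:move}. It can be made shorter than $r$, which is a contradiction. Hence $\gamma^m$ is stable for every part $m$ of $\lambda$.

Suppose the first separating slope is an endpoint of $I_\gamma$. The same construction now moves the curves through geodesics of the same length. It gives a bad critical configuration with a smaller value of $\sum(n(\gamma)-1)$, which is again a contradiction. So no separating slope of $\lambda$ lies in $I_\gamma$. This leaves two possibilities:
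\begin{enumerate}
\item $\gamma^m$ is rigid for every part $m$ of $\lambda$;
\item $\lambda=(m)$, and $\gamma^m$ is generic but not rigid.
\end{enumerate}

Let $T$ be the trivial link in the homotopy class of our configuration. By Proposition \ref{prop:geo}(b), the geodesics of type (1) and their braids are already those of $T$. We move the geodesics of type (2) to those of $T$, one at a time, along the paths of Proposition \ref{prop:geo}(c) and (d). If a destination is occupied, we first displace its occupant slightly. Since $m$ and $I_\gamma$ are constant along a path, the transported braid remains $\beta_{(m)}$.

We claim that the configuration stays bad. While the moving geodesic is distinct from the others, its status is locally constant by Lemma \ref{lem:move}. When it coincides with another, its velocity is a mode and so vanishes nowhere. Lemma \ref{lem:move} then applies from each side. If the orientations are opposite, the two limiting configurations are equal. If they agree, the two limiting braids consist of the same pair of parallel cables in opposite orders, and these are isotopic by a rotation of the normal disk.

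A passage through $F$ takes place away from the other geodesics, so it is an isotopy of the link. If it lowers the length, we have a bad link shorter than $r$, which is impossible. Otherwise the configuration remains critical and bad.

In the end we reach the configuration of $T$. By Lemma \ref{lem:config}, $T$ is bad. But trivial links are good by definition.
\end{proof}

The remaining argument is an elementary version, suited to isotopies, of the theorem of Allard and Almgren \cite{AA} on stationary one-dimensional varifolds.

\begin{proof}[Proof of Lemma \ref{lem:graph}]
Take smooth bad links $L_j$ that meet $F$ in $k$ points and have lengths tending to $r$. Pass to a subsequence so that the points of $L_j\cap F$ converge to a finite set $Z$, and the length measures converge weakly to a measure $\mu$ of mass $r$ on the disjoint union of the pieces. We first show that the support of $\mu$ is a finite geodesic graph.

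Fix a point $x$ of a piece. Let $B_\rho$ be the open ball of radius $\rho$ about $x$, which is a half-ball if $x\in F$. We take $\rho$ so small that polar coordinates are valid and no point of $Z$ other than $x$ lies in its closure. Let $n_j(\rho)$ be the number of points of $L_j$ at distance $\rho$ from $x$, and put
\[f(\rho)=\mu(B_\rho\setminus\{x\}),\qquad n(\rho)=\liminf_j n_j(\rho).\]
We claim that
\begin{equation}\label{eq:mono}
f(\rho)\le\rho\,n(\rho)\ \text{ for almost every }\rho,\qquad f(b)-f(a)\ge\int_a^bn(\rho)\,d\rho.
\end{equation}
The second inequality follows from the coarea formula and Fatou's lemma.

For the first, let the sphere of radius $\rho$ be transverse to all $L_j$. Choose $\epsilon_j\to0$ so that the points of $L_j\cap F$ in $B_\rho$ lie in $B_{\epsilon_j}$. By a radial isotopy that fixes $B_{\epsilon_j}$, compress all of $B_\rho$ except a very thin outer shell into $B_{2\epsilon_j}$. The shell stretches to $n_j(\rho)$ nearly radial strands. For fixed $a>0$, the part of $L_j$ in $B_a$ gets no longer, and the rest of the compressed part acquires length $o(1)$. Since the lengths of the $L_j$ tend to the infimum, the length of $L_j$ in $B_\rho\setminus B_a$ is at most $\rho\,n_j(\rho)+o(1)$. Letting $j\to\infty$ and then $a\to0$ proves the claim.

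By (\ref{eq:mono}), $f(\rho)/\rho$ is nondecreasing. Let $m$ be the integer part of its limit at $0$. Suppose $f(\rho)>m\rho$ for all small $\rho$. Then $n(\rho)\ge m+1$ almost everywhere, because $n(\rho)$ is an integer or infinite. Hence $f(\rho)\ge(m+1)\rho$, contrary to the choice of $m$. Therefore
\begin{equation}\label{eq:cone}
f(\rho)=m\rho\qquad\text{for all small }\rho.
\end{equation}

In a small shell $a<\rho<b$, the length of $L_j$ thus tends to $m(b-a)$. By (\ref{eq:mono}), the variation of $\rho$ along $L_j$ in the shell is already at least $m(b-a)-o(1)$. So the unit tangents $\tau$ of $L_j$ become radial in measure.

Let $V=\varphi\,\partial_\rho$, with $\varphi$ smooth and compactly supported in the punctured ball. The flow of $V$ preserves the piece, and for large $j$ it fixes $L_j\cap F$. It changes the length of $L_j$ by $t\int_{L_j}\langle\nabla_\tau V,\tau\rangle+O(t^2)$, uniformly in $j$. By minimality the integral tends to zero. It also tends to $\int\partial_\rho\varphi\,d\mu$. Hence $\mu=\sigma\otimes d\rho$ on the punctured ball, for a finite measure $\sigma$ on the set of directions.

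Apply (\ref{eq:cone}) at a point of the support in the punctured ball. Balls of small radius $\rho$ about that point have mass at least $\rho$. So $\sigma$ has an atom of mass at least $\frac12$ in its direction, and $\sigma$ has finite support. Thus near every point the support of $\mu$ is a finite union of radial segments. By compactness it is a finite geodesic graph $G$. We add the points of $Z$, and one more point, as vertices.

Fix a thin regular neighborhood $N$ of $G$. Outside any smaller neighborhood, the length of $L_j$ tends to zero. So for large $j$, each point of $L_j$ outside $N$ is enclosed by a small sphere that misses $L_j$ and $F$. We move the split sublinks inside these spheres, one at a time, into the cylinder about a vertex. The link now lies in $N$, and its length in the tubes has not increased.

In the tube about an edge $e$, choose a transverse cross-section that meets the link in the least number $n_e$ of points. Stretch a collar of this cross-section along the whole tube. This gives a bad link that is carried by $G$ and meets $F$ in $k$ points. By the coarea formula, $\sum n_e|e|$ exceeds $r$ by arbitrarily little, if the cylinders are small, the tubes are thin and $j$ is large. The possible values of this sum form a discrete set, so we can arrange that it is at most $r$. It cannot be less than $r$, so the link is critical.
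\end{proof}

\section{Examples and Computations}\label{sec:ex}

\begin{exmp}
View $L(p,1)$, up to orientation, as the quotient of $S^3$ by the scalar $e^{2\pi i/p}$. Its nontrivial homotopy classes correspond to the integers $m\ne0$ with $-p/2<m\le p/2$. If $|m|<p/2$, the stable geodesics are the $|m|$-fold covers of Hopf fibers, and all of them are generic. The corresponding component of a trivial link is an $(|m|,\pm1)$ cable of a fiber, in the framing given by nearby fibers. If $m=p/2$, the component is the image of a great half-circle in general position.
\end{exmp}

\begin{exmp}
The Brieskorn sphere $\Sigma(2,3,7)$ falls under Case B and under the original form of Question \ref{q}. A class of infinite order in the triangle group is represented by a geodesic lying over an equidistant curve of its axis. A class of finite order is represented by a fiber, unless some $\vartheta\equiv\phi_0$ lies strictly between $0$ and $-bz_0$. In particular, a sufficiently high power of any fiber is unstable. Its trivial knot follows a helix around that fiber.
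\end{exmp}

\begin{exmp}\label{ex:torus}
In the flat torus $T^3$, let $K_1$ and $K_2$ be geodesics in the classes $(1,0,0)$ and $(0,1,0)$, at different heights. Their union is a trivial link. Translate $K_1$ once around the third circle. It passes through $K_2$ exactly once and returns to its place, so $L_+$ and $L_-$ are both isotopic to $K_1\cup K_2$. The resolution is a simple curve in a horizontal torus, and hence is the trivial knot $K_3$ in the class $(1,1,0)$. Every invariant that satisfies (\ref{eq:skein}) therefore has
\[(v^{-1}-v)J(K_1\cup K_2)=zJ(K_3).\]
So the generators in Corollary \ref{cor} need not be independent.
\end{exmp}

\end{document}
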